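\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, latexsym}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\title{Graphs of Groups and Non-linear Growth of Simple Connectivity at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}

\begin{document}
\maketitle

\begin{abstract}
In a finitely presented group that is simply connected at $\infty$, loops far enough from the ball of radius $r$ can be contracted outside that ball. The sci growth $V_G(r)$ records how far is far enough. Funar and Otera introduced this quasi-isometry invariant in 2003 and raised the problem of finding a group for which it is not linear. We construct one.

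\medskip

\noindent{\bf Main Theorem.} There is a 1-ended finitely presented group $G$ that is simply connected at $\infty$ and for which $V_G(r)/r$ is unbounded.

\medskip

Our example is a graph of groups, and most of its vertex groups are not simply connected at $\infty$. The first half of the Main Theorem comes from a combination result:

\medskip

\noindent{\bf Theorem.} Suppose $G$ is the fundamental group of a finite connected graph of groups with edge groups $\mathbb Z^2$. Suppose each vertex group is finitely presented, 1-ended and simply connected at $\infty$; or is equal to each of its two or more edge groups; or is the product of $\mathbb Z$ with the group of a sphere with at least three holes, and has the boundary tori as its edge groups. Then $G$ is 1-ended and simply connected at $\infty$.
\end{abstract}

\section{Introduction}

Let $X$ be the universal cover of a finite complex with fundamental group $G$, and let $B(r)\subset X$ be the ball of radius $r$. The group $G$ is {\it simply connected at $\infty$} if for each $r$ there is $R$ such that all loops in $X-B(R)$ are homotopically trivial in $X-B(r)$. The least such $R$ is denoted $V_G(r)$, and $V_G$ is the {\it sci growth} of $G$. It is {\it linear} if $V_G(r)\leq \kappa r+\kappa$ for some constant $\kappa$. S. Brick \cite{Br} proved that simple connectivity at $\infty$ is a quasi-isometry invariant. L. Funar and D. Otera \cite{FO} defined $V_G$ and proved the same for its growth type.

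For spaces without a cocompact group action this function can be arbitrarily large. For groups, every computation we know of has given a linear answer. These cover uniform lattices in semisimple, nilpotent and certain solvable Lie groups and geometric 3-manifold groups \cite{FO}, as well as word hyperbolic groups and most non-uniform lattices (Funar, M. Giannoudovardi and Otera \cite{FGO}). The analogous function for ends, the end depth, is always linear (see \cite{FGO}). Nevertheless Funar and Otera expected that super-linear examples exist, even among groups acting freely and cocompactly on $\mathbb R^n$. One of the standard ways of building groups that are simply connected at $\infty$ is dealt with by the following result.

\begin{theorem}\label{FGOComb} (\cite{FGO}) {\bf (FGOComb)}
Linear sci growth is preserved by amalgamated products over finitely generated 1-ended subgroups.
\end{theorem}

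A second standard way fails as well.

\begin{example}\label{Prod} {\bf (Prod)}
For any infinite finitely presented group $Q$, the product $Q\times \mathbb Z^2$ is simply connected at $\infty$. As observed in \cite{FO}, its sci growth is linear however complicated the geometry of $Q$ may be.
\end{example}

Our main theorem shows that linearity is not automatic.

\begin{theorem}\label{Main} {\bf (Main)}
There is a 1-ended finitely presented group $G$ that is simply connected at $\infty$ and satisfies
$$\limsup_{r\to\infty}V_G(r)/r=\infty.$$
\end{theorem}

In \cite{FGO} a {\it semistability growth} $S_G$ is also defined, and it is shown that $V_G\leq S_G$ for groups that are simply connected at $\infty$. So the same group has non-linear semistability growth. We should be clear about the limits of the result. Our lower bound holds along a sparse sequence of radii, we give no explicit rate, and we do not obtain a group acting freely and cocompactly on $\mathbb R^n$.

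To escape Theorem \ref{FGOComb} we use vertex groups that are not simply connected at $\infty$, and so we need a new combination result.

\begin{theorem}\label{SCComb} {\bf (SCComb)}
Suppose $G$ is the fundamental group of a finite connected graph of groups in which each edge group is $\mathbb Z^2$ and each vertex is of one of the following types.
\begin{enumerate}
\item[(i)] The vertex group is finitely presented, 1-ended and simply connected at $\infty$.
\item[(ii)] The vertex has valence at least $2$, and each edge group at the vertex is the whole vertex group.
\item[(iii)] The vertex group is $F\times \mathbb Z$ with $F$ free on $x_1,\ldots,x_n$ and $n\geq 2$. The vertex has valence $n+1$, and its edge groups are $\langle x_j\rangle\times\mathbb Z$ for $1\leq j\leq n$ and $\langle x_1\cdots x_n\rangle\times \mathbb Z$.
\end{enumerate}
Then $G$ is 1-ended and simply connected at $\infty$.
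\end{theorem}

The sliding of loops in Lemma \ref{slide} is a simple case of an idea in M. Mihalik's work on ascending and near ascending HNN-extensions (\cite{M85}, \cite{M22}). There, loops are slid along the stable letter until they clear a given compact set. What cannot be slid is analyzed by comparing the unbounded components of the base group in pairs, and in \cite{M22} the result is then carried through a graph of groups one vertex at a time. Our treatment of the extension $F\times \mathbb Z$ and of the graph of groups resembles these last two steps. The last step of the proof is essentially B. Jackson's argument for amalgamated products \cite{J}. The compact set that the proof produces is enlarged at each vertex it passes, and nothing controls the total enlargement. Our example is designed so that these losses really do accumulate.

Here is an outline of the design. A loop is essential in $X-B(r)$ if it pairs non-trivially with a 1-cochain whose coboundary lies in $B(r)$. In $F\times\mathbb Z$ such cochains look like ribbons of any width in the $\mathbb Z$-direction, and only the margins of a ribbon need lie in $B(r)$. Where three copies of $F\times \mathbb Z$ meet along a torus, an interval exchange lets us trade a wide ribbon for many narrow ones. We do this $K$ times, and use a theorem of A. Olshanskii \cite{O} to make the positions of all the ribbons short elements of $G$. The margins then lie in a ball of radius comparable to $Kc$, for a certain unit $c$. The middle of the widest ribbon is at distance at least a constant times $K^2c$. Graphs of $\mathbb Z^2$'s with three distinguished directions in each vertex group are familiar from the work of N. Brady and M. Bridson on Dehn functions \cite{BB}.

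We collect background in \S\ref{Pre} and prove Theorem \ref{SCComb} in \S\ref{PSC}. In \S\ref{Len} we define a group $\Gamma$ with a length function and show that certain elements are long. The cochains are built, and the Main Theorem is proved, in \S\ref{PMT}.

\section{Growth, Length and Cochain Preliminaries}\label{Pre}

Let $Y$ be a finite connected 2-complex with 2-cells attached along edge path loops, let $G=\pi_1(Y)$, and let $X$ be the universal cover. After choosing a maximal tree in $Y$, each edge path $\gamma$ of $Y$ has a {\it label} $\bar\gamma\in G$. The vertices of $X$ are pairs $(h,y)$ with $h\in G$ and $y$ a vertex of $Y$. The {\it lift of $\gamma$ at $h$} runs from $(h,\gamma(0))$ to $(h\bar\gamma,\gamma(1))$. Write $|h|$ for word length with respect to a finite generating set of $G$. We take $B(r)$ to be the union of the closed cells all of whose vertices $(h,y)$ have $|h|\leq r$. By \cite{FO}, linearity of $V_G$ does not depend on any of these choices.

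The following theorem is due to Mihalik. He extends it to near ascending HNN-extensions in (Theorem 1.4, \cite{M22}).

\begin{theorem}\label{Asc} (Theorem 3.1, \cite{M85}) {\bf (Asc)}
An ascending HNN-extension of an infinite finitely presented group $H$ is 1-ended. It is simply connected at $\infty$ if $H$ is 1-ended.
\end{theorem}

Applied twice, this shows that the group $Q\times\mathbb Z^2$ of Example \ref{Prod} is 1-ended and simply connected at $\infty$.

\begin{theorem}\label{Ol} (\cite{O}, see also Theorem 9 of \cite{OS}) {\bf (Ol)}
Suppose $\Gamma$ is a finitely generated group with solvable word problem and $\ell:\Gamma\to\{0,1,2,\ldots\}$ is a computable function such that:
\begin{enumerate}
\item $\ell(h)=\ell(h^{-1})$, and $\ell(h)=0$ only for $h=1$, where it vanishes;
\item $\ell(hh')\leq \ell(h)+\ell(h')$;
\item the number of $h$ with $\ell(h)\leq r$ is bounded by an exponential function of $r$.
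\end{enumerate}
Then $\Gamma$ embeds in a finitely presented group $Q$ so that $\ell(h)/\kappa\leq |h|_Q\leq \kappa\,\ell(h)$ for some $\kappa$ and all $h\in \Gamma$.
\end{theorem}

We record cochains by means of the free differential calculus. If $b$ is a finitely supported integral 1-cochain on $X$ and $\gamma$ is an edge path in $Y$, set
$$\beta(\gamma)=\sum_{h\in G}b(\hbox{lift of $\gamma$ at $h$})\,h\in \mathbb ZG.$$
Any choice of values of $\beta$ on the positively oriented edges of $Y$ defines such a cochain. Removing backtracking does not change $\beta(\gamma)$, and
\begin{equation}\label{Fox}
\beta(\gamma\gamma')=\beta(\gamma)+\beta(\gamma')\,\bar\gamma^{-1}.
\end{equation}
If $\gamma$ bounds a 2-cell of $Y$, then the coefficients of $\beta(\gamma)$ are the values of $\delta b$ on the lifts of that cell. We use the same symbol for a loop and its label. If $g$ and $x$ are loops at a vertex with commuting labels and $[g,x]=gxg^{-1}x^{-1}$, then
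\begin{equation}\label{Comm}
\beta([g,x])=\beta(gx)-\beta(xg)=\beta(g)(1-x^{-1})-\beta(x)(1-g^{-1}).
\end{equation}

\begin{lemma}\label{link} {\bf (link)}
If $\delta b$ is supported on 2-cells of $B(r)$ and $\gamma$ is an edge path loop of $X$ with $b(\gamma)\ne0$, then $\gamma$ is not homotopically trivial in $X-B(r)$.
\end{lemma}

\begin{proof}
Remove from $X$ the open 2-cells on which $\delta b\neq 0$. What remains is a subcomplex that contains $X-B(r)$ and on which $b$ is a cocycle.
\end{proof}

\begin{lemma}\label{Koszul} {\bf (Koszul)}
Suppose $g,x\in G$ form a basis of a subgroup $\mathbb Z^2$, and $A,A'\in\mathbb ZG$ satisfy $A(1-x^{-1})=A'(1-g^{-1})$. Then $A=m(1-g^{-1})$ and $A'=m(1-x^{-1})$ for some $m\in \mathbb ZG$.
\end{lemma}

\begin{proof}
The ring $\mathbb Z[g^{\pm1},x^{\pm1}]$ has unique factorization, and $1-g^{-1}$ and $1-x^{-1}$ are non-associate primes in it. Since $\mathbb ZG$ is a free right module over this ring, we may argue in each coordinate.
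\end{proof}

\section{The Proof of Theorem \ref{SCComb}}\label{PSC}

\begin{proof}
All vertex groups are 1-ended and all edge groups are infinite. Suppose $G$ acts on a tree with finite edge stabilizers. Each conjugate of a vertex group fixes exactly one vertex, and conjugates that are adjacent in the Bass--Serre tree fix the same one. So $G$ fixes a vertex. By Stallings' theorem \cite{St}, $G$ is 1-ended.

Build $Y$ as follows. For a vertex of type (i) take a finite presentation complex, for type (ii) a torus, and for type (iii) the product of an $n$-petalled rose with a circle. For each edge of the graph add an edge $e$ and two 2-cells with boundaries $eWe^{-1}W'^{-1}$. Here $W$ and $W'$ represent, at the two ends, a member of a basis of the edge group. At an end of type (iii) we write these words in the two given generators of the edge group.

Then $X$ is a tree of spaces over the Bass--Serre tree (see \cite{SW}). Over a vertex $p$ lies a simply connected space $X_p$. Over an edge $e$ lies a cylinder $Z_e\times[0,1]$, where the {\it grid} $Z_e$ is the Cayley graph of $\mathbb Z^2$.

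Fix a finite subcomplex $C$ of $X$. Call a subspace $Z$ of $X$ {\it good} if there is a compact set $D$ such that every loop in $Z-D$ is homotopically trivial in $X-C$. A vertex $p$ is good if $X_p$ is, and an edge $e$ is good if $Z_e\times\{1/2\}$ is. Otherwise they are {\it bad}. Sliding loops across cylinders gives:

\medskip

\noindent (1) {\it Every edge at a good vertex is good.}

\medskip

A vertex is good if $X_p$ misses $C$, or if it is of type (i). For $p$ of type (ii), $X_p$ is a plane. For $p$ of type (iii), $X_p=\mathcal T\times\mathbb R$ where $\mathcal T$ is the Cayley tree of $F$. The edges at $p$ then correspond to the {\it boundary lines} $\lambda\subset\mathcal T$, which are the translates of the axes of $x_1,\ldots,x_n$ and $x_1\cdots x_n$. In both cases a cylinder at $p$ is attached to a plane ($X_p$ or $\lambda\times\mathbb R$) on which its edge group acts cocompactly. Each loop in this plane can be moved to the image of a loop in the grid by a homotopy that moves points a uniformly bounded distance. Hence:

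\medskip

\noindent (2) {\it If an edge at a vertex of type (ii) or (iii) is good, then so is the corresponding plane.}

\medskip

\begin{lemma}\label{slide} {\bf (slide)}
Suppose $p$ is of type (iii) and at most one edge at $p$ is bad. Then $p$ is good.
\end{lemma}

\begin{proof}
Choose a non-empty finite subtree $R$ of $\mathcal T$ and an integer $h>0$ such that $C\cap X_p\subset R\times(-h,h)$. Call the components of $\mathcal T-R$ {\it branches}. For vertices $z,z'$ of $\mathcal T-R$, let $\rho(z,z')$ be the boundary of the rectangle $[z,z']\times[-h,h]$. Write $z\sim z'$ if $\rho(z,z')$ is homotopically trivial in $X-C$. The trees $\mathcal T\times\{\pm h\}$ are simply connected and miss $C$, so this is an equivalence relation. Vertices in the same branch are equivalent.

Suppose a boundary line $\lambda$ meets $R$ and its edge is good. By (2), a large rectangle in $\lambda\times\mathbb R$ is trivial in $X-C$. Slide its horizontal sides to heights $\pm h$. We see that the two branches containing the ends of $\lambda$ are equivalent.

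The rose is a spine of a planar surface with boundary curves $x_1,\ldots,x_n$ and $x_1\cdots x_n$. In the universal cover of this surface, $R$ thickens to a disk. The boundary of the disk alternately crosses a branch and runs along a boundary line, and it visits each boundary line meeting $R$ once. So the branches, joined by these lines, form a single cycle. The cycle remains connected when one line is deleted. Hence all branches are equivalent.

The complement of $R\times[-h,h]$ in $X_p$ is covered by the contractible open sets $\mathcal T\times(h,\infty)$, $\mathcal T\times(-\infty,-h)$ and $U\times\mathbb R$ for the branches $U$. By sliding in the $\mathbb R$-direction, any loop in this complement is homotopic in $X-C$ to a product of conjugates of loops $\rho(z,z')$. These are all trivial in $X-C$.
\end{proof}

There are only finitely many bad vertices. By (2) and Lemma \ref{slide} each of them lies on at least two bad edges, and by (1) both ends of a bad edge are bad. A non-empty finite forest has a vertex of valence at most 1. So {\it every vertex is good}.

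Choose a finite subcomplex $D\supset C$ such that, for every $p$, loops in $X_p-D$ are trivial in $X-C$. This is a condition on only finitely many $p$. A {\it crossing edge} is an edge $\{z\}\times[0,1]$ of a cylinder. Grids are 1-ended and only finitely many cylinders meet $D$. So there is a finite subcomplex $D'\supset D$ with this property: any two crossing edges of one cylinder that miss $D'$ are joined by a strip $\eta\times[0,1]$, with $\eta$ an edge path in the grid, that misses $D$.

Let $\gamma$ be an edge path loop in $X-D$ whose crossing edges miss $D'$. We show that $\gamma$ is trivial in $X-C$ by induction on the number of its crossing edges. If there are none, then $\gamma$ lies in some $X_p-D$. Otherwise $\gamma$ has, cyclically, a subpath $(e_1,\alpha,e_2^{-1})$ where $\alpha$ lies in some $X_p$ and $e_1,e_2$ are crossing edges of one cylinder. Join $e_1$ to $e_2$ by a strip missing $D$. One side of the strip forms a loop with $\alpha$ in $X_p-D$, and this loop is trivial in $X-C$. So the subpath may be replaced by the other side of the strip, which removes two crossing edges. In particular, every edge path loop in $X-D'$ is trivial in $X-C$, and $G$ is simply connected at $\infty$.
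\end{proof}

\section{The Group $\Gamma$ Has a Distant Square}\label{Len}

We use six {\it colors} $u_i,v_i$, with subscripts read mod 3. For each $i$ and each color $f\notin\{u_i,v_i\}$ we have an {\it ordinary triple} $(f;u_i,v_i)$. There are twelve of these. We add a {\it special triple} $\tau_\ast$, which is a second copy of $(u_0;u_2,v_2)$. Notice that $u_1$ and $v_1$ do not occur in $\tau_\ast$.

For a triple $\tau=(f;u,v)$, let $T_\tau$ be free abelian with basis $u_\tau,v_\tau$, and set
$$f_\tau=u_\tau v_\tau,\qquad y_{f,\tau}=y_{u,\tau}=v_\tau,\qquad y_{v,\tau}=u_\tau.$$
For each color $g\in\tau$, the pair $g_\tau,y_{g,\tau}$ is a basis of $T_\tau$. For each color $g$, let $F_g$ be free on letters $x_{g,\tau}$, one for each triple containing $g$, and let $P_g=F_g\times\langle g\rangle$. Order these letters and let $x_g$ be their product.

Let $\Gamma$ be the fundamental group of the graph of groups with vertex groups $P_g$ and $T_\tau$, and with an edge group $\mathbb Z^2$ for each pair $g\in\tau$. The relations for this edge are
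\begin{equation}\label{Glue}
e\,g_\tau\,e^{-1}=g,\qquad e\,y_{g,\tau}\,e^{-1}=x_{g,\tau},
\end{equation}
where $e=e_{g,\tau}$ is the stable letter (trivial for the edges of a maximal tree). Membership in each edge group is decidable in the adjacent vertex groups, so $\Gamma$ has solvable word problem.

In the Bass--Serre tree of $\Gamma$, each $T$-vertex has exactly three neighbors. Take an oriented segment of color $g$ for each $P_g$-vertex. For each $T$-vertex of type $(f;u,v)$, assemble the three neighboring segments into a triangle in which $u$ followed by $v$ has the same initial and terminal points as $f$. Call the resulting graph $\Delta$ and its vertex set $\Omega$. The group $\Gamma$ acts on $\Delta$ preserving colors and orientations. Let $\varepsilon_g$ be the segment of the vertex stabilized by $P_g$. The triangle of the vertex stabilized by $T_\tau$ has sides $e_{g,\tau}^{-1}\varepsilon_g$ and is fixed pointwise by $T_\tau$. For a segment $\varepsilon$, let $\partial\varepsilon\in\mathbb Z\Omega$ be its terminal point minus its initial point.

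\begin{lemma}\label{deriv} {\bf (deriv)}
There is a map $\theta:\Gamma\to\mathbb Z\Omega$ with $\theta(hh')=\theta(h)+h\theta(h')$ such that $\theta(g^n)=n\,\partial\varepsilon_g$ and $\theta(g_\tau^n)=n\,\partial(e_{g,\tau}^{-1}\varepsilon_g)$.
\end{lemma}

\begin{proof}
We need a homomorphism $h\mapsto(\theta(h),h)$ from $\Gamma$ to $\mathbb Z\Omega\rtimes\Gamma$. The stated formulas for $u_\tau$ and $v_\tau$ define it on $T_\tau$, and the formula for $f_\tau$ holds by the way the triangle was assembled. Set $\theta(e_{g,\tau})=0$, $\theta(g)=\partial\varepsilon_g$ and $\theta(x_{g,\tau})=e_{g,\tau}\theta(y_{g,\tau})$. The relations (\ref{Glue}) are then respected. So are the relations $[g,x_{g,\tau}]=1$, since they follow from (\ref{Glue}) and the commutativity of $T_\tau$.
\end{proof}

Let $\omega_0,\omega_1,\omega_2$ be the corners of the triangle of $T_{\tau_\ast}$, with its $u_2$-side running from $\omega_0$ to $\omega_1$ and its $v_2$-side from $\omega_1$ to $\omega_2$. Let $S_\ast=\{\omega_0,\omega_1,\omega_2\}$. For $\omega\in S\subset\Omega$, say $\omega$ is {\it $i$-isolated in $S$} if it is joined to no other point of $S$ by a path entirely of color $u_i$ or by a path entirely of color $v_i$. (Paths may ignore orientations.)

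\begin{lemma}\label{isolated} {\bf (isolated)}
Each point of $S_\ast$ is 1-isolated in $S_\ast$. If $S$ is finite and properly contains $S_\ast$, then some point of $S-S_\ast$ is $i$-isolated in $S$ for some $i$.
\end{lemma}

\begin{proof}
The graph $\Delta$ is obtained from the triangle on $S_\ast$ by repeatedly attaching a triangle, with one new vertex, along an existing side. Give the points of $S_\ast$ depth 0. Give a new vertex depth one more than the larger depth of the ends of that side. A vertex of positive depth has two {\it lower edges}, which have different colors and lead to smaller depth. All its other edges lead to greater depth. So on a simple path of one color, a deepest vertex cannot be an interior vertex of positive depth.

It follows that a simple path of one color between points of $S_\ast$ uses only the sides of the initial triangle. None of these has color $u_1$ or $v_1$.

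For the second statement, let $\omega$ be a deepest point of $S$. A simple path of one color from $\omega$ to another point of $S$ must begin with a lower edge of $\omega$. The two lower edges have colors in at most two of the three pairs $\{u_i,v_i\}$. Choose $i$ to index a remaining pair.
\end{proof}

We now define a length function on $\Gamma$ by assigning weights to an infinite set of {\it letters}. Begin with a finite symmetric generating set, whose letters have weight 1. Further letters are added in stages $s=1,2,\ldots$. Everything in the next four paragraphs depends on $s$. Set
$$K=6s+1,\qquad M=sK.$$

\noindent{\bf Nodes.} We build a rooted tree with levels $0,\ldots,K$. Each node of level $i-1$ has $n_i^2$ children, arranged in an $n_i\times n_i$ array. Each node $\nu$ gets a positive rational number $\hat w(\nu)$. The root gets 1. The numbers of the children of $\nu$ add up to $\hat w(\nu)$, and each is at most $2\hat w(\nu)/n_i^2$. Let $\delta_i$ be the minimum of $|\sum_\nu\xi(\nu)\hat w(\nu)|$ over all non-zero integer valued functions $\xi$ on level $i$ with $|\xi|\leq M$. So $\delta_0=1$. Given level $i-1$ with $\delta_{i-1}>0$, choose
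\begin{equation}\label{ni}
n_i>20M^2/\delta_{i-1},
\end{equation}
and then choose the numbers of level $i$ so that $\delta_i>0$. This is possible. Consider the affine space of assignments with the correct sums. A function $\xi$ can give a relation on all of this space only if it is constant on each array, and then $\xi=0$ since $\delta_{i-1}>0$. So we need only avoid finitely many proper affine subspaces.

\medskip

\noindent{\bf Widths.} Let $A\geq1$ bound the absolute values of the coefficients of $\theta(\sigma)$ for all letters $\sigma$ introduced before this stage. (An earlier letter $g^n$ contributes $|n|$ to this bound.) Let $N$ be an even multiple of the denominators of all the $\hat w(\nu)$, and set
$$w(\nu)=N\hat w(\nu),\qquad c=\lceil\log_2 12N\rceil,\qquad L=Mc=sKc.$$
Since $L$ grows only logarithmically with $N$, we can take $N$ so large that
\begin{equation}\label{Nbig}
AL<N\delta_K,
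\end{equation}
and so that $c$ exceeds the value of $L$ at the previous stage. The integer $w(\nu)$ is the {\it width} of $\nu$. The width $w(I)$ of a set of nodes is the sum of their widths. Let $N_i$ be the largest width in level $i$. Then $N\delta_K\leq N_K\leq N_i$, and $N_i\leq 2N/n_i^2$ for $i\geq1$.

\medskip

\noindent{\bf Segments.} The children of a node can be listed row by row or column by column. A non-empty initial part of the first list is a {\it row segment}, and of the second a {\it column segment}. Its level is that of its members. We also regard the root as a segment of level 0.

\medskip

\noindent{\bf Letters.} The {\it light letters} have weight $c$. They are the following elements and their inverses:
\begin{itemize}
\item $g^N$ for each color $g$;
\item $u_i^{w(I)}$ for each row segment $I$ of level $i\geq 1$;
\item $v_i^{w(I)}$ for each column segment $I$ of level $i\geq1$.
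\end{itemize}
The {\it heavy letters} have weight $Kc$. They are the elements $g^n$ with $g$ a color and $1\leq|n|\leq N_K$. There are at most $12N\leq 2^c$ letters of each kind.

\medskip

Let $\ell(h)$ be the least total weight of a word representing $h$, using the letters of all stages. For some $\kappa$ there are at most $\kappa^m$ letters of weight $m$, and hence at most $(2\kappa)^m$ words of weight $m$. Every choice above is subject to decidable conditions, so we may take the first admissible choice in a fixed enumeration. Then the words of weight $m$ can be listed effectively, and $\ell$ is computable. Thus $\ell$ satisfies the hypotheses of Theorem \ref{Ol}.

\begin{theorem}\label{far} {\bf (far)}
Fix a stage, and write $u,v$ for the given basis of $T_{\tau_\ast}$. If $t=u^av^b$ and one of $a,b$ is equal to $\pm N/2$, then $\ell(t)>L$.
\end{theorem}

\begin{proof}
Suppose $t=u^av^b$ is represented by a word of weight at most $L$. We show that $a$ and $b$ are each at distance less than $N/2$ from a multiple of $N$. For $E\in\mathbb Z\Omega$, write $E(\omega)$ for its coefficients and $\|E\|$ for their largest absolute value. By Lemma \ref{deriv},
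$$\theta(t)=a(\omega_1-\omega_0)+b(\omega_2-\omega_1).$$
On the other hand, $\theta(t)$ is a sum of translates of the elements $\theta(\sigma)$, one for each letter $\sigma$ of the word. No letter of a later stage occurs. The others are of three kinds.
\begin{itemize}
\item There are at most $M$ light letters of this stage. Each contributes $\pm w(I)\partial\varepsilon$ for a segment of nodes $I$ and an edge $\varepsilon$ of $\Delta$. We call $(\pm,I,\varepsilon)$ a {\it term}, and its level is that of $I$. If $I$ is a row (column) segment of level $i\geq 1$, then $\varepsilon$ has color $u_i$ (respectively $v_i$).
\item There are at most $s$ heavy letters of this stage. Each contributes $n\,\partial\varepsilon$ with $|n|\leq N_K$. Let $S_0$ consist of $S_\ast$ and the ends of these edges $\varepsilon$. So $|S_0-S_\ast|\leq 2s$.
\item The remaining letters contribute a total of norm at most $AL<N\delta_K$.
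\end{itemize}

Let $i\geq1$. Each term of level at least $i$ {\it marks} a position in the $n_i\times n_i$ array. If its level is $i$, it marks the position of the last member of $I$. If its level is greater than $i$, it marks the position of the node of level $i$ from which $I$ descends. A row or column is {\it free} if it contains no marked position. A position is free if both its row and its column are. At most $M$ rows and $M$ columns are not free, and $n_i>M$. So we may select one free position for each $i$.

For a node $\nu$, let $\nu^\ast$ be its descendant of level $K$ obtained by always passing to the child in the selected position. (If $\nu$ has level $K$ then $\nu^\ast=\nu$.) Let $\Xi(\nu)$ be the sum of $\pm\partial\varepsilon$ over the terms $(\pm,I,\varepsilon)$ for which $\nu^\ast$ equals or descends from a member of $I$. Then $\|\Xi(\nu)\|\leq M$, and $\Xi$ takes the same value on a node and on its selected child. Set
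$$E_i=\sum_{\nu\ {\rm of\ level}\ i}w(\nu)\,\Xi(\nu).$$
A term of level at most $i$ contributes exactly $\pm w(I)\partial\varepsilon$ to $E_i$. For a term of greater level, $I$ descends from a single node of level $i$. So $w(I)$ and the multiple of $\pm\partial\varepsilon$ contributed to $E_i$ both lie in $[0,N_i]$. Hence
\begin{equation}\label{approx}
\|\theta(t)-E_i\|\leq MN_i+sN_K+N\delta_K\leq 3MN_i.
\end{equation}

Say that {\it level $i$ is carried by $S$} if $\Xi(\nu)$ is supported in $S$ for all $\nu$ of level $i$. In that case level $i-1$ is carried by $S$ as well. For $\omega\notin S_0$ we have $\theta(t)(\omega)=0$ and no heavy letter contributes at $\omega$, so $|E_K(\omega)|<N\delta_K$. By the definition of $\delta_K$, this forces $\Xi(\nu)(\omega)=0$ for all $\nu$ of level $K$. So level $K$ is carried by $S_0$.

\medskip

\noindent $(\ast)$ {\it Suppose $i\geq 1$, level $i$ is carried by $S$, and $\omega$ is $i$-isolated in $S$. Then $|\theta(t)(\omega)-E_{i-1}(\omega)|<N\delta_{i-1}/2$.}

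\medskip

To prove $(\ast)$, fix $\nu$ of level $i-1$ and let $\nu_{jk}$ be its child in row $j$ and column $k$. Suppose $(j,k)$ is free, and consider which terms contribute to $\Xi(\nu_{jk})$. No term of level greater than $i$ does. For a term of level less than $i$, the answer depends only on $\nu$. A row segment of level $i$ contains $\nu_{jk}$ exactly when it consists of children of $\nu$ and ends in a row after row $j$. A similar statement holds for column segments and $k$.

So if $j'$ is another free row, then $\Xi(\nu_{jk})-\Xi(\nu_{j'k})$ is the boundary of a chain of edges of color $u_i$. Its coefficients therefore add up to zero over each component of the subgraph of color $u_i$. It is supported in $S$, and $\omega$ is the only point of $S$ in its component. So it vanishes at $\omega$. The same reasoning applies to columns and the color $v_i$. Hence $\Xi(\nu_{jk})(\omega)=\Xi(\nu)(\omega)$ at every free position.

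At most $2Mn_i$ positions are not free, and the children in these positions have total width at most $4Mw(\nu)/n_i$. At such a position $|\Xi(\nu_{jk})(\omega)-\Xi(\nu)(\omega)|\leq M$, since each term changes the difference by at most 1. Summing over $\nu$ gives $|E_i(\omega)-E_{i-1}(\omega)|\leq 4M^2N/n_i$. With (\ref{approx}) and (\ref{ni}) we obtain
$$|\theta(t)(\omega)-E_{i-1}(\omega)|\leq \frac{6MN}{n_i^2}+\frac{4M^2N}{n_i}\leq\frac{10M^2N}{n_i}<\frac{N\delta_{i-1}}2.$$
This proves $(\ast)$.

Now suppose $i\geq4$ and level $i$ is carried by a finite set $S$ properly containing $S_\ast$. By Lemma \ref{isolated}, some $\omega\in S-S_\ast$ is $i'$-isolated in $S$ for some $i'\in\{i,i-1,i-2\}$. Level $i'$ is carried by $S$ and $\theta(t)(\omega)=0$, so $(\ast)$ gives $|E_{i'-1}(\omega)|<N\delta_{i'-1}$. By the definition of $\delta_{i'-1}$, we have $\Xi(\nu)(\omega)=0$ for all $\nu$ of level $i'-1$. Hence level $i-3$ is carried by $S-\{\omega\}$.

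Starting from level $K=6s+1$ and the set $S_0$, at most $2s$ such steps show that level 1 is carried by $S_\ast$. By Lemma \ref{isolated} we may apply $(\ast)$ with $i=1$ to $\omega_0$ and $\omega_2$. All coefficients of $E_0$ are multiples of $N$, while $\theta(t)(\omega_0)=-a$ and $\theta(t)(\omega_2)=b$. This completes the proof.
\end{proof}

\section{The Proof of the Main Theorem}\label{PMT}

Apply Theorem \ref{Ol} to $\Gamma$ and $\ell$ to obtain a finitely presented group $Q\supset\Gamma$. For each color $g$, add to the graph of groups for $\Gamma$ a vertex whose group $Q_g$ is a copy of $Q\times\mathbb Z^2$. Join it to $P_g$ by an edge with group $\langle x_g,g\rangle$, which embeds in $Q_g$ through $\Gamma\subset Q$. {\bf Let $G$ be the fundamental group of this graph of groups.}

The vertices $Q_g$, $T_\tau$ and $P_g$ are of types (i), (ii) and (iii) of Theorem \ref{SCComb} respectively. So $G$ is finitely presented, 1-ended and simply connected at $\infty$.

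The inclusion $\Gamma\to Q$ and the projections $Q_g\to Q$ agree on the new edge groups, and so they define a homomorphism $G\to Q$. Also, the powers of $g$ lie in $Q_g$. Hence there is a constant $\kappa_0$ such that
\begin{equation}\label{lengths}
|h|\geq \ell(h)/\kappa_0\ \hbox{ for all }h\in\Gamma,\qquad |g^n|\leq\kappa_0\,\ell(g^n)\ \hbox{ for all colors $g$ and all $n$.}
\end{equation}

Let $Y$ be the complex of \S\ref{PSC} for this graph of groups. The torus of $T_\tau$ has one 2-cell $[u_\tau,v_\tau]$, and $f_\tau$ denotes the path $u_\tau v_\tau$. The complex of $P_g$ has the 2-cells $[g,x_{g,\tau}]$. Each edge $e_{g,\tau}$ comes with the two 2-cells (\ref{Glue}). The edge from $P_g$ to $Q_g$ comes with two 2-cells, which equate $g$ and $x_g$ with words in the generators of $Q_g$.

For $g\in\tau$, let $\pi_{g,\tau}$ be the product of the letters that precede $x_{g,\tau}$ in $x_g$, and set $z_{g,\tau}=e_{g,\tau}^{-1}\,g\,\pi_{g,\tau}^{-1}$. Since $g$ is central in $P_g$,
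\begin{equation}\label{conj}
g_\tau\, z_{g,\tau}=z_{g,\tau}\,g.
\end{equation}
For $\tau=(f;u,v)$, set $\sigma_{f,\tau}=\sigma_{u,\tau}=1$ and $\sigma_{v,\tau}=-1$. After removing backtracking, $[g_\tau,y_{g,\tau}]=[u_\tau,v_\tau]^{\sigma_{g,\tau}}$ for each $g\in\tau$.

A {\it system} is a family $\Phi=(\Phi_\tau)$ of elements of $\mathbb ZG$, indexed by the triples, such that for each $g\in\tau$ we can write
$$\Phi_\tau=\alpha_{g,\tau}(1-g_\tau)\quad\hbox{with }\alpha_{g,\tau}\in\mathbb ZG.$$
The element $\alpha_{g,\tau}$ is unique because $g_\tau$ has infinite order. The {\it residue} of $\Phi$ at a color $g$ is
$$R_g(\Phi)=\sum_{\tau\ni g}\sigma_{g,\tau}\,\alpha_{g,\tau}\,z_{g,\tau}.$$
Systems form a left $\mathbb ZG$-module, and each $R_g$ is a module homomorphism. An element of $\mathbb ZG$ {\it has radius $\rho$} if it is supported on group elements of length at most $\rho$.

\begin{lemma}\label{cochain} {\bf (cochain)}
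There is a constant $\kappa_1$ with the following property. If all components and all residues of a system $\Phi$ have radius $\rho$, then there is a finitely supported 1-cochain $b$ on $X$ such that $\delta b$ is supported in $B(\rho+\kappa_1)$ and $\beta([u_\tau,v_\tau])=\Phi_\tau$ for each $\tau$.
\end{lemma}

\begin{proof}
For $\tau=(f;u,v)$, set $\beta(u_\tau)=0$ and $\beta(v_\tau)=\alpha_{u,\tau}u_\tau$. By (\ref{Comm}), $\beta([u_\tau,v_\tau])=\Phi_\tau$.

On the complex of $P_g$, set $\beta(g)=0$ and $\beta(x_{g,\tau})=\sigma_{g,\tau}\alpha_{g,\tau}e_{g,\tau}^{-1}g$. Abbreviate $e=e_{g,\tau}$, $x=x_{g,\tau}$ and $y=y_{g,\tau}$. By (\ref{Comm}) and (\ref{Glue}),
\begin{equation}\label{match}
\beta([g,x])=\sigma_{g,\tau}\Phi_\tau e^{-1}=\beta([g_\tau,y])\,e^{-1}.
\end{equation}
Let $A=\beta(g)-\beta(g_\tau)e^{-1}$ and $A'=\beta(x)-\beta(y)e^{-1}$. Expanding both ends of (\ref{match}) by (\ref{Comm}) gives $A(1-x^{-1})=A'(1-g^{-1})$. Let $\beta(e)$ be the element $m$ provided by Lemma \ref{Koszul}. By (\ref{Fox}), the values of $\beta$ on the two cells (\ref{Glue}) are $m(1-g^{-1})-A=0$ and $m(1-x^{-1})-A'=0$.

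Finally, let $\beta$ vanish on the complexes of the $Q_g$ and on the edges leading to them. On the two cells attached to such an edge, the values of $\beta$ are $0$ and $-\beta(x_g)$. By (\ref{Fox}),
$$\beta(x_g)=\sum_{\tau\ni g}\beta(x_{g,\tau})\pi_{g,\tau}^{-1}=R_g(\Phi).$$
So the only non-zero values of $\beta$ on boundaries of 2-cells are of the form $\Phi_\tau$, $\pm\Phi_\tau e_{g,\tau}^{-1}$ and $-R_g(\Phi)$.
\end{proof}

Fix a stage $s$, with the notation of \S\ref{Len}. Call an element of $G$ {\it cheap} if it is a light letter of this stage or has the form $z^{-1}tz'$. Here $z$ and $z'$ are each $1$ or some $z_{g,\tau}$, and $t$ is a product of at most three elements $g_\tau^n$ with $g^n$ a light letter of this stage. By (\ref{lengths}) there is a constant $\kappa_2$, {\it independent of the stage}, such that cheap elements have length at most $\kappa_2c$ and heavy letters have length at most $\kappa_2Kc$.

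For $h\in G$ and $n\geq0$, write $[n]_h=1+h+\cdots+h^{n-1}$, so that $[n]_h(1-h)=1-h^n$. The element $[n]_g$ is the cross-section of a ribbon of width $n$. The next lemma says that wide ribbons can be closed off inside a small ball.

\begin{lemma}\label{close} {\bf (close)}
For each node $\nu$ of level $i$ and each color $g$ there is a system $\Psi=\Psi(\nu,g)$ with $\Psi_{\tau_\ast}=0$ such that the following elements have radius $\kappa_2(2K-i)c$: all components of $\Psi$, the element $R_g(\Psi)-[w(\nu)]_g$, and the residues $R_{g'}(\Psi)$ for $g'\neq g$.
\end{lemma}

\begin{proof}
We use downward induction on the level. At level $K$ take $\Psi=0$. This works since $[w(\nu)]_g$ is supported on the identity and the heavy letters.

Let $\nu$ have level $i-1$, and write $u=u_i$, $v=v_i$ and $w=w(\nu)$. For a child $\mu$ of $\nu$, let $p_\mu$ be the total width of the children before $\mu$ in the row by row list. Let $q_\mu$ be the corresponding number for the column by column list. The intervals $[p_\mu,p_\mu+w(\mu)]$ tile $[0,w]$, and so do the intervals $[q_\mu,q_\mu+w(\mu)]$. Let $\mathcal P$ and $\mathcal Q$ be the sets of end points in these two tilings. For non-zero $p\in\mathcal P$ and $q\in\mathcal Q$, the elements $u^p$ and $v^q$ are light letters.

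If $g=u$, then $[w]_u=\sum_\mu u^{p_\mu}[w(\mu)]_u$, and we take $\Psi(\nu,u)=\sum_\mu u^{p_\mu}\Psi(\mu,u)$. If $g=v$ we do the same with the $q_\mu$.

Otherwise $\tau=(g;u,v)$ is an ordinary triple. Consider the element
$$\phi=(1-g_\tau^{w})-\sum_\mu u_\tau^{p_\mu}v_\tau^{q_\mu}\bigl(1-g_\tau^{w(\mu)}\bigr)\in\mathbb ZT_\tau.$$
Since $g_\tau=u_\tau v_\tau$, every monomial of $\phi$ is $u_\tau^pv_\tau^q$ with $p\in\mathcal P$ and $q\in\mathcal Q$. Clearly
$$\phi=\Bigl([w]_{g_\tau}-\sum_\mu u_\tau^{p_\mu}v_\tau^{q_\mu}[w(\mu)]_{g_\tau}\Bigr)(1-g_\tau).$$
If we set $u_\tau=1$ in $\phi$, the sum telescopes and we get zero. So $\phi$ is an integral combination of the elements
$$v_\tau^q(1-u_\tau^p)=\Bigl(\sum_{\mu:\,p_\mu<p}u_\tau^{p_\mu}v_\tau^q\,[w(\mu)]_{u_\tau}\Bigr)(1-u_\tau),\qquad p\in\mathcal P,\ q\in\mathcal Q.$$
The same holds with the roles of $u$ and $v$ exchanged.

Hence there is a system $\Phi$ with $\Phi_\tau=z_{g,\tau}^{-1}\phi$ and all other components zero. It is supported on cheap elements. By (\ref{conj}), each of $R_g(\Phi)-[w]_g$, $R_u(\Phi)$ and $R_v(\Phi)$ is an integral combination of elements $h\,[w(\mu)]_{g'}$. Here $h$ is cheap, $\mu$ is a child of $\nu$, and $g'$ is $g$, $u$ or $v$ respectively. The other residues are zero. For each summand $h\,[w(\mu)]_{g'}$, subtract the corresponding multiple of $h\,\Psi(\mu,g')$ from $\Phi$. The result is $\Psi(\nu,g)$.

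In every case, left multiplication by a cheap element adds at most $\kappa_2c$ to the radius.
\end{proof}

\begin{proof} (of Theorem \ref{Main})
It remains to bound $V_G$ from below. Fix a stage $s$. Write $u,v$ for the basis of $T_{\tau_\ast}$ and set
$$\phi_\ast=(1-u^N)(1-v^N)(1-u^Nv^N).$$
The family with $\tau_\ast$-component $\phi_\ast$ and all other components zero is a system, and it is supported on cheap elements. By (\ref{conj}), its residue at a color $g$ is an integral combination of elements $h\,[N]_g$ with $h$ cheap. The root $\nu_0$ has width $N$. Subtract the corresponding multiples of the systems $h\,\Psi(\nu_0,g)$ of Lemma \ref{close}. We obtain a system $\Phi$ with $\Phi_{\tau_\ast}=\phi_\ast$ whose components and residues all have radius $\kappa_2(2K+1)c$.

By Lemma \ref{cochain} there is a cochain $b$ with $\beta([u,v])=\phi_\ast$ and with $\delta b$ supported in $B(r_s)$, where
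$$r_s=\kappa_3Kc$$
and $\kappa_3$ is an integer independent of $s$.

Let $\gamma$ be the boundary of the square with corners $u^{\pm N/2}v^{\pm N/2}$ in the plane of $X$ that covers the torus of $T_{\tau_\ast}$ and contains the identity. Then $b(\gamma)$ is the sum of the coefficients of $\phi_\ast$ at the elements $u^jv^k$ with $-N/2\leq j,k<N/2$. All exponents in $\phi_\ast$ are $0$, $N$ or $2N$, so $b(\gamma)=1$. By Lemma \ref{link}, $\gamma$ is not homotopically trivial in $X-B(r_s)$.

By Theorem \ref{far} and (\ref{lengths}), every vertex of $\gamma$ has length greater than $L/\kappa_0$. So $\gamma$ lies in $X-B(L/\kappa_0)$, and therefore
$$V_G(r_s)\geq \frac{L}{\kappa_0}=\frac{sKc}{\kappa_0}=\frac{s}{\kappa_0\kappa_3}\,r_s.$$
Since $s$ is arbitrary and $r_s\to\infty$, we conclude that $\limsup_{r\to\infty} V_G(r)/r=\infty$.
\end{proof}

\end{document}
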